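\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Inverse problems for Einstein manifolds with one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Neumann response to one Dirichlet datum, observed on an arbitrarily small open set, determines a compact connected Einstein manifold with boundary, of dimension $n+1\geq 3$, up to isometries. The datum is independent of the manifold and can be taken in $C^k$ for any finite $k$. The same datum determines a conformally compact Einstein manifold, of even or odd dimension, at every energy $s$ with $\re s\geq n/2$. In the compact case the result is sharp: it fails without the Einstein condition, and it fails for every $C^\infty$ datum on the sphere, even among Euclidean domains.
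\end{abstract}
\maketitle

\section{Introduction}

Guillarmou and S\'a Barreto \cite{GSB} proved that a compact Einstein manifold is determined by its Dirichlet-to-Neumann map on an open part of the boundary. They also proved that an even dimensional conformally compact Einstein manifold is determined by its scattering matrix at one particular energy. We show here that in both problems the operator can be replaced by its value on a single function. In the second problem we also remove the restrictions on the parity of the dimension and on the energy.

Let $(\bar X,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n+1$, with interior $X$. For $f\in C(\pl\bar X)$, let $u$ solve $\Delta_gu=0$, $u|_{\pl\bar X}=f$. The Dirichlet-to-Neumann (DN) map sends $f$ to the distribution $\mc Nf=-\pl_tu|_{t=0}$, where $t$ is the distance to the boundary.

Fix a smooth manifold $\Gamma$ of dimension $n\geq2$, a nonempty relatively compact open set $O\subset\Gamma$, and $k\in\nn_0$. Let $C^k_+(O)$ be the closure in $C^k$ of the nonnegative functions in $C_0^\infty(O)$. Whenever $\Gamma$ is an open subset of a boundary, we extend these functions by zero.

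\begin{theo}\label{th1}
There is a residual set $\mc F\subset C^k_+(O)$ such that every $f\in\mc F$ has the following property. Let $(\bar X_1,g_1)$ and $(\bar X_2,g_2)$ be any two smooth compact connected Einstein manifolds whose boundaries contain $\Gamma$ as an open subset. If $\mc N_1f=\mc N_2f$ on some nonempty open set $V\subset O$, then there is a diffeomorphism $J:\bar X_1\to\bar X_2$ with $J^*g_2=g_1$ and $J|_O=\Id$.
\end{theo}

The Einstein constants are not assumed equal. The order of the quantifiers matters: two given different operators differ on a generic function, but here $f$ is chosen before the manifolds.

Next, call $(X,g)$ \emph{conformally compact Einstein} if $X$ is the interior of a compact connected manifold $\bar X$, ${\rm Ric}(g)=-ng$, and in a collar $[0,\eps)_t\times\pl\bar X$
\begin{equation}\label{model}
g=\frac{dt^2+h(t)}{t^2}.
\end{equation}
Here $h(0)$ is a smooth metric, and $h(t)$ has an asymptotic expansion in the terms $t^j(\log t)^l$, $j,l\in\nn_0$, with smooth coefficients and no logarithm for $j<n$. All our expansions may be differentiated term by term. This class contains the smoothly compactifiable Einstein metrics, and it is the natural class in odd dimensions \cite{CDLS}.

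Let $\re s\geq n/2$. A solution of
\begin{equation}\label{eig}
(\Delta_g-s(n-s))u=0
\end{equation}
is \emph{tempered} if $u=O(t^{-N})$ for some $N$. It then has a weak expansion
\[u\sim t^{n-s}(f+\cdots)+t^s(\psi+\cdots),\]
or $u\sim t^{n/2}(-f\log t+\psi+\cdots)$ if $s=n/2$; see Subsection \ref{scat}. We call $f$ and $\psi$ its Dirichlet and Neumann data.

\begin{theo}\label{th2}
Let $f\in\mc F$ and $\re s\geq n/2$. For $i=1,2$, let $(X_i,g_i)$ be a conformally compact Einstein manifold whose boundary contains $\Gamma$ as an open subset. Let $u_i$ be a tempered solution of \eqref{eig} on $X_i$ with Dirichlet datum $f$ and Neumann datum $\psi_i$. If $\psi_1=\psi_2$ on some nonempty open set $V\subset O$, then there is a $C^1$ diffeomorphism $J:\bar X_1\to\bar X_2$ with $J^*g_2=g_1$ in $X_1$ and $J|_O=\Id$. It is smooth in $X_1$, and smooth up to the boundary if both $h_i(t)$ are.
\end{theo}

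No energy is excluded, not even the points of $n/2+\nn$, where the scattering matrix has poles \cite{GZ}. If $s(n-s)$ is outside the two spectra and $k$ is large, the $u_i$ exist and $\psi_i=\mc S_i(s)f$ defines the scattering maps. So the restriction of $\mc S(s)$ to $\Gamma$ determines the manifold. The case $s=n$, $n$ odd, is Theorem 1.2 of \cite{GSB}.

One would like to take $k=\infty$ in Theorem \ref{th1}, or to drop the Einstein condition. Neither is possible, even if $\mc Nf$ is observed on the whole boundary.

\begin{theo}\label{th3}
Let $n\geq2$.

{\rm (i)} For every real $f\in C^\infty(S^n)$ there are two non-isometric smooth bounded domains $\Omega_1,\Omega_2\subset\rr^{n+1}$, with boundaries smoothly parametrized by $S^n$, such that $\mc N_1f=\mc N_2f$ on $S^n$.

{\rm (ii)} For every compact connected $(\bar X,g)$ of dimension $n+1$ and every real $f\in C(\pl\bar X)$, there is a smooth metric on $\bar X$, not isometric to $g$, for which $\mc Nf$ is the same.
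\end{theo}

The local DN map is known to determine real analytic manifolds \cite{LeU,LaU,LTU}; see also \cite{LLS}, and \cite{CLLT} for potentials. The recent preprint \cite{OAI} announces that it determines every smooth compact manifold of dimension at least three, which would contain Theorem 1.1 of \cite{GSB} in these dimensions. All these results use infinitely many measurements. We do not use \cite{OAI}, and by Theorem \ref{th3}(ii) our first theorem has no analogue in its generality.

On asymptotically hyperbolic manifolds, the scattering matrix at a non-exceptional energy determines the boundary jet of the metric \cite{JSB}, and the scattering matrices at all energies determine the metric \cite{SB}. See \cite{MT} for the jet at $s=(n+1)/2$ and \cite{EUW} for a Lorentzian analogue. Marazzi \cite{Mar} extended \cite{GSB} to metrics with logarithmic terms by means of a modified scattering operator. We do not settle the fixed energy problem for non-Einstein metrics, and we prove Theorem \ref{th3} only in the compact setting.

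The idea of encoding infinitely many sources in one, with rapidly decreasing weights, comes from Helin, Lassas and Oksanen \cite{HLO}, who used it for the wave equation. Single random measurements for the conductivity and Schr\"odinger equations, including boundary determination, are studied in \cite{Ran}.

As in \cite{GSB}, we first recover the metric near a boundary point and then use the analyticity of Einstein metrics. The datum $f$ contains oscillations at very sparse frequencies, from which we read the boundary jet of the metric. A unique continuation theorem, essentially due to Biquard \cite{Bi}, then gives a local isometry. The last step in \cite{GSB} relies on the Green function, which one measurement does not provide. We continue the local isometry along paths instead. The singularities of $f$ keep it from running into the boundary, and they also force it to be single valued.

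\section{Inverse problem for Einstein manifolds with boundary}

\subsection{The Dirichlet datum}
Put $m=k+1$. A function $f\in C^k_+(O)$ belongs to $\mc F$ if $f>0$ on $O$ and the following holds. Every $p\in O$ has arbitrarily small coordinate neighbourhoods $(U,y)$, each with a function $0\le\chi\in C_0^\infty(U)$, $\chi(p)>0$, such that for every $\xi\in\zz^n\setminus0$ we have, along some sequence $\la\to\infty$,
\begin{equation}\label{probe}
\begin{gathered}
f=a_\la+2\la^{-m}\chi\cos(\la\xi\cdot y)+r_\la,\qquad a_\la\in C_0^\infty(O),\\
\|a_\la\|_{C^N}=O(\la),\qquad \sup|r_\la|=O(\la^{-N})\qquad\text{for all }N.
\end{gathered}
\end{equation}
We call $(U,\chi)$ a \emph{window} at $p$. Asymptotics in $\la$ are always taken along these sequences.

\begin{lem}
$\mc F$ is residual in $C_+^k(O)$.
\end{lem}
\begin{proof}
Choose countably many pairs $(U,\chi)$, with $U\Subset O$, that provide arbitrarily small candidates at every point. Given $(U,\chi,\xi,N)$, consider the $f$ that are positive on $\bar U$ and for which there exist $\la>N$ and $a\in C_0^\infty(O)$ with
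\[\|a\|_{C^N}<\la,\qquad \sup|f-a-2\la^{-m}\chi\cos(\la\xi\cdot y)|<\la^{-N}.\]
This set is open. It is dense, because we can approximate any element by a smooth $a\geq0$ that is positive on $\bar U$, and then add the oscillating term, which tends to $0$ in $C^k$. The intersection of these sets lies in $\mc F$.
\end{proof}

Let $b_\la$ be supported in a fixed compact subset of $U$, with $\|b_\la\|_{C^N}=O(\la^C)$ for all $N$ and a fixed $C$. Integrating by parts in \eqref{probe} gives
\begin{equation}\label{test}
\int f\,b_\la e^{-i\la\xi\cdot y}dy=\la^{-m}\int\chi b_\la\,dy+O(\la^{-\infty}).
\end{equation}

\begin{lem}\label{asym}
Let $f\in\mc F$ and let $W\subset O$ be open and nonempty.

{\rm (i)} $f$ is not smooth on $W$.

{\rm (ii)} If $\theta:W\to\Gamma$ and $c:W\to\mathbb C$ are smooth and $f=c\cdot(f\circ\theta)$ on $W$, then $\theta=\Id$.
\end{lem}
\begin{proof}
Part (i) follows from \eqref{test} with $b_\la=\chi$. If $\theta(p)\neq p$, take a window at $p$ with $U\subset W$ and $\theta(U)\cap U=\emptyset$. On $U$ we have $f=c\cdot(a_\la+r_\la)\circ\theta$. The integral of this against $\chi e^{-i\la\xi\cdot y}$ is $O(\la^{-\infty})$, which contradicts \eqref{test}.
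\end{proof}

\subsection{Einstein equation and unique continuation}
For metrics of the form \eqref{model}, Proposition \ref{ucp}(ii) below is due to Biquard \cite{Bi}. For boundaries at finite distance see \cite{Bi,AH,CD}. Part (i) is due to Mazzeo \cite{Ma2}. We give a short proof, following Biquard's scheme, that is local and covers both kinds of boundary.

Let $h(t)$ be smooth up to $t=0$, or as in \eqref{model}. Let $H$ be its matrix in coordinates $y$ centred at $p$, with $H(0,0)=\Id$. Put
\[D=(t\pl_t,t\pl_y),\qquad P=(t\pl_t)^2+t^2H^{ab}\pl_{y_a}\pl_{y_b},\qquad |w|_j=\sum_{|\alpha|\leq j}|D^\alpha w|.\]
Modifying $H$ for $|y|>\delta$, we may assume that $H-\Id$ and its $D$-derivatives are $O(\delta)$ on $(0,\delta)\times\rr^n$. Let $S=(\delta^2-t^2-|y|^2)/(2\delta t)$. The notation $O(t^\infty)$ includes all derivatives.

\begin{lem}\label{carl}
Let $\delta$ be small. Take $\varphi=-\log t$ and $w$ supported in $\{t<\delta\}$, or take $\varphi=\log S$ and $w$ supported in $\{S\geq3\}$. Put $\|w\|_j^2=\int e^{2\tau\varphi}|w|_j^2\,t^{-n-1}dtdy$. If $\tau\geq\tau_0$ and $\|w\|_2<\infty$, then
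\begin{equation}\label{c1}
\tau^{3/2}\|w\|_0+\tau^{1/2}\|w\|_1+\tau^{-1/2}\|w\|_2\leq C\|Pw\|_0 .
\end{equation}
If $w$ has bounded support and $w=O(t^\infty)$, then also
\begin{equation}\label{c2}
\tau\|w\|_0\leq\|t\pl_tw\|_0 .
\end{equation}
\end{lem}
\begin{proof}
For the hyperbolic metric $g_0=t^{-2}(dt^2+dy^2)$, both weights satisfy $\Hess\varphi=g_0-d\varphi^2$. Moreover $|d\varphi|^2=1$ for the first and $|d\varphi|^2=1+S^{-2}$ for the second. So if $Z\perp\nabla\varphi$ and $|Z|=|\nabla\varphi|$, then
\[\Hess\varphi(Z,Z)+\Hess\varphi(\nabla\varphi,\nabla\varphi)=|d\varphi|^2(2-|d\varphi|^2)\geq3/4,\]
where for the second weight we restrict to $S\geq2$. A positive lower bound persists for the metric $t^{-2}(dt^2+H)$ when $\delta$ is small.

This positivity is the hypothesis of H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Ho}, which gives \eqref{c1} for $w$ supported in a hyperbolic ball of small fixed radius. The constants are uniform, since the rescaled coefficients and the derivatives of $\varphi$ are uniformly bounded. We sum these estimates using a uniform partition of unity. The commutators contribute $C\|w\|_1$, which is absorbed.

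For \eqref{c2}, integrate $t\pl_t(e^{2\tau\varphi}t^{-n}|w|^2)$ against $dt\,dy/t$ and use $t\pl_t\varphi\leq-1$.
\end{proof}

\begin{prop}\label{ucp}
{\rm (i)} If $w=O(t^\infty)$ and $|Pw|\leq C|w|_1$ near $(0,p)$, then $w=0$ near $(0,p)$.

{\rm (ii)} Let $g_1,g_2$ be Einstein with the same constant, and both of the form $dt^2+h_i(t)$ or both of the form \eqref{model}. If $h_1-h_2=O(t^\infty)$ near $(0,p)$, then $h_1=h_2$ near $(0,p)$.
\end{prop}
\begin{proof}
We prove (ii). Let $W_i$ be the array of components of the curvature tensor of $g_i$, in the frame $(\pl_t,\pl_y)$ in the first case and in the frame $D$ in the second. The curvature $R$ of an Einstein metric satisfies an equation $\nabla^*\nabla R=R*R+cR$. Together with the Riccati equation of the level sets of $t$, this gives
\begin{align*}
(t\pl_t)^2H_i&=\Phi_1(t,H_i,t\pl_tH_i,W_i),\\
P_iW_i&=\Phi_2(t,H_i,DH_i,D^2H_i,W_i,DW_i),
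\end{align*}
with smooth $\Phi_1,\Phi_2$ independent of $i$. In the first case we have multiplied both equations by $t^2$. All $D$-derivatives of $H_i$ and $W_i$ are bounded. Hence $A=H_1-H_2$, $B=t\pl_tA$ and $W=W_1-W_2$, which are $O(t^\infty)$, satisfy
\[|t\pl_tB|_2\leq C(|A|_2+|B|_2+|W|_2),\qquad |P_1W|\leq C(|W|_1+|A|_2).\]

Take $\varphi=\log S$, and a cutoff $\zeta(S)$ equal to $0$ for $S\leq3$ and to $1$ for $S\geq4$. Apply \eqref{c2} to the $D$-derivatives of $\zeta A$ and $\zeta B$ of order at most two, and apply \eqref{c1} to $\zeta W$. For large $\tau$ we obtain
\[\tau\|\zeta A\|_2\leq C(\|\zeta W\|_2+4^\tau),\qquad \tau^{-1/2}\|\zeta W\|_2\leq C(\|\zeta A\|_2+4^\tau).\]
Thus $\|\zeta A\|_2\leq C4^\tau$. Letting $\tau\to\infty$ gives $A=0$ on $\{S>4\}$, which contains a half-ball around $(0,p)$. Part (i) is the same argument using only \eqref{c1}.
\end{proof}

\subsection{Reconstruction near the boundary}
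Assume the hypotheses of Theorem \ref{th1}. Let $u_i$ be the harmonic extension of $f$ to $X_i$, and write $g_i=dt^2+h_i(t)$ in boundary normal coordinates.

\begin{lem}\label{collar}
Near any $(0,p)$ with $p\in V$, we have $h_1=h_2$ and $u_1=u_2$.
\end{lem}
\begin{proof}
The DN map is a classical pseudodifferential operator. For $n\geq2$, its full symbol on an open set determines the Taylor series of $h(t)$ at $t=0$ there \cite{LeU}.

Suppose that the full symbol of $T=\mc N_1-\mc N_2$ does not vanish on $V$. Let $a(y,\xi)$, of degree $\mu$, be its highest nonzero term. Choose a window in $V$, a vector $\xi\in\zz^n\setminus 0$ and $b\in C_0^\infty(U)$ with $\int\chi\, a(y,\xi)b\,dy\neq0$. The transpose of $T$ maps $be^{-i\la\xi\cdot y}$ to $b_\la e^{-i\la\xi\cdot y}+O(\la^{-\infty})$, where $b_\la=\la^\mu ab+O(\la^{\mu-1})$ is supported in the support of $b$. By \eqref{test},
\[0=\langle Tf,be^{-i\la\xi\cdot y}\rangle=\la^{\mu-m}\Big(\int\chi ab\,dy+o(1)\Big),\]
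a contradiction. Hence $h_1-h_2=O(t^\infty)$ over $V$. In particular the Einstein constants agree, and Proposition \ref{ucp}(ii) gives $h_1=h_2$ near $(0,p)$.

There $u_1-u_2$ is harmonic and vanishes at $t=0$, so it is smooth up to $t=0$. Its normal derivative is $-Tf=0$. The equation then gives $u_1-u_2=O(t^\infty)$, and Proposition \ref{ucp}(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{glob}
Einstein metrics are real analytic in harmonic coordinates \cite{DK}, and so are the $u_i$ in $X_i$. We use the standard continuation of germs of isometries between analytic manifolds \cite[Ch.~VI, \S6]{KN}. Continuation along a path is possible as long as the image stays in a compact set, and it is single valued on simply connected sets.

Let $F_0$ be the local isometry given by Lemma \ref{collar}. Call its continuations \emph{branches}. By analyticity, every branch $F$ satisfies $u_2\circ F=u_1$.

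\emph{Step 1: $F_0$ can be continued along every piecewise smooth path $\gamma:[0,1]\to X_1$.} Suppose it has been continued along $\gamma|_{[0,1)}$. The image has finite length, so it converges to some $q\in\bar X_2$. We must exclude $q\in\pl\bar X_2$. In that case $f(q)=u_1(\gamma(1))>0$ by the maximum principle, so $q\in O$.

Let $B\subset X_2$ be a coordinate half-ball around $q$ whose intrinsic diameter is much smaller than the distance from $\gamma(1)$ to $\pl\bar X_1$. The inverse of the branch at $\gamma(1-\eps)$ continues to a local isometry $G:B\to X_1$ with relatively compact image, and $u_2=u_1\circ G$. Hence all covariant derivatives of $u_2$ are bounded on $B$. So $f$ is smooth near $q$, contradicting Lemma \ref{asym}(i).

\emph{Step 2: there is only one branch on $(0,\delta)\times U$, when $U\Subset O$ is a coordinate ball and $\delta$ is small.} Let $F$ be such a branch. Embed $(\bar X_2,g_2)$ in a closed Riemannian manifold. The formula
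\begin{equation}\label{expf}
F(t,y)=\exp_{F(t_0,y)}\big((t-t_0)\pl_tF(t_0,y)\big)
\end{equation}
extends $F$ smoothly to $t=0$. Put $\theta=F(0,\cdot)$, so that $f=u_2\circ\theta$ on $U$. By Lemma \ref{asym}(i), $\theta$ takes its values in $\pl\bar X_2$. Therefore $f=f\circ\theta$, the values of $\theta$ lie in $O$, and $\theta=\Id$ by Lemma \ref{asym}(ii). An isometry preserves the inward unit normal, so $F$ is the identity in boundary normal coordinates.

These two steps show that $F_0$ extends to a single valued local isometry $J:X_1\to X_2$. By symmetry $F_0^{-1}$ extends to $X_2$, and by analyticity the two extensions are inverse to each other. Both extend smoothly to the boundary by \eqref{expf}, and $J|_O=\Id$ by Step 2. \qed

\section{Inverse scattering for conformally compact Einstein manifolds}

\subsection{The scattering data}\label{scat}
We use the following facts about the Fefferman--Graham expansion \cite[Ch.~3--4]{FG}. First, $h(t)=h(0)+O(t^2)$. Second, if $h_1(0)=h_2(0)$ on an open set, then on that set
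\begin{equation}\label{fg}
h_1(t)-h_2(t)=t^n\Lambda+o(t^n),\qquad {\rm Tr}_{h_1(0)}\Lambda=0 .
\end{equation}
Third, if also $\Lambda=0$ there, then $h_1-h_2=O(t^\infty)$.

Put $\nu=s-n/2$ and $u=t^{n/2}v$. Equation \eqref{eig} becomes $Lv=0$, where
\[L=(t\pl_t)^2-\nu^2+\beta\,(t\pl_t+\tfrac n2)-t^2\Delta_{h(t)},\qquad \beta=\tfrac12t\pl_t\log\det h=O(t^2).\]
There are unique formal solutions
\[E^+\psi=t^\nu\psi+\cdots,\qquad E^-f=t^{-\nu}f+\cdots\quad(E^-f=-f\log t+\cdots\text{ if }\nu=0),\]
where $E^-f$ is normalized to contain no term $t^\nu(\log t)^0$. The omitted terms in $E^\pm$ are of the form $t^{\pm\nu+j}(\log t)^l$ with $j\geq2$. Their coefficients are differential operators applied to $\psi$ or $f$.

If $u$ is tempered, interior estimates bound all $D$-derivatives of $v$ by a fixed power of $t$. Regard $Lv=0$ as an ordinary differential equation for $(t\pl_t)^2-\nu^2$, with values in distributions. Each integration gains a power of $t$ and loses two derivatives in $y$. This gives the weak expansion (compare \cite[\S7]{Ma1})
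\begin{equation}\label{weak}
v\sim E^-f+E^+\psi,\qquad f,\psi\in\mc D'(\pl\bar X).
\end{equation}
Its meaning is that for each $N$ a partial sum approximates $v$, and its $t\pl_t$-derivatives, to $O(t^N)$ in some $H^{-M}(\pl\bar X)$. This defines the Dirichlet and Neumann data.

Suppose that $\re\nu>0$, that $s(n-s)$ is not in the spectrum, and that $f\in C^k$ with $k$ large in terms of $s$. A truncation of $t^{n/2}E^-f$ then solves \eqref{eig} up to an $L^2$ error, which the resolvent removes. The result is a tempered solution with Dirichlet datum $f$, and $\mc S(s)f:=\psi$ depends continuously on $f\in C^k$. This justifies the remark after Theorem \ref{th2}.

\begin{lem}\label{cauchy}
If $v$ is a tempered solution of $Lv=0$ near $(0,p)$ whose data $f,\psi$ vanish near $p$, then $v=0$ near $(0,p)$.
\end{lem}
\begin{proof}
By Proposition \ref{ucp}(i), it is enough to show that $v=O(t^\infty)$. For large $\tau$, estimate \eqref{c1} holds with $\varphi=-\log t$ and with $L$ in place of $P$. Fix such a $\tau$. By \eqref{weak}, there is $r\in\rr$ such that
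\begin{equation}\label{boot}
t^{-\tau}D^\alpha v\in L^2(t^{-n-1}dt;H^r_{\rm loc}),\qquad|\alpha|\leq1.
\end{equation}
We show that \eqref{boot} then holds for $\tau+1$, with the same $r$.

Let $w=\zeta_1(t)\zeta_2(y)v$, with cutoffs $\zeta_1,\zeta_2$. The commutator $[L,\zeta_2]$ is $t$ times a first order operator in $D$. So $t^{-\tau-1}Lw\in L^2(t^{-n-1}dt;H^r)$. Apply \eqref{c1}, with exponent $\tau+1$, to $\Theta_\eps w$, where
\[\Theta_\eps=(1+\Delta_y)^{r/2}(1+\eps\Delta_y)^{-M}.\]
By \eqref{weak}, the norms are finite if $M$ is large. Uniformly in $\eps$, we have $\|[L,\Theta_\eps]w\|_0\leq C\|t\,\Theta_\eps w\|_1$. This term is absorbed if $\zeta_1$ has small support. Letting $\eps\to0$ proves the claim.

So \eqref{boot} holds for all $\tau$. Interpolating with the polynomial bounds on the derivatives of $v$ gives $v=O(t^\infty)$.
\end{proof}

\subsection{Oscillations of the Neumann datum}
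Let $\kappa=2^{1-\nu}K_\nu/\Gamma(\nu)$ if $\nu\neq0$, and $\kappa=K_0$ if $\nu=0$, where $K_\nu$ is the modified Bessel function. Up to a factor, $\kappa$ is the only decaying solution of $\mc B\kappa=0$, where
\[\mc B=(z\pl_z)^2-\nu^2-z^2.\]
Its expansion at $z=0$ has Dirichlet datum $1$.

Fix a window $(U,\chi)$, $\xi\in\zz^n\setminus0$ and $b\in C_0^\infty(U)$. Put $\sigma(y)=|\xi|_{h(0)}$ and $x=\la t$. Expanding the coefficients of $L$ gives
\[e^{i\la\xi\cdot y}Le^{-i\la\xi\cdot y}\sim L_0+\sum_{j\geq1}\la^{-j}L_j,\qquad L_0=(x\pl_x)^2-\nu^2-\sigma^2x^2.\]
Each $L_j$ is a differential operator in $x\pl_x$ and $\pl_y$. Its coefficients are finite sums of terms $x^i(\log x)^l$, with $i\geq\max(j,2)$, times smooth functions of $y$ and powers of $\log\la$.

Let $w_0=b\sigma^\nu\kappa(\sigma x)$. For $j\geq1$, let $w_j$ be the solution of
\[L_0w_j=-\sum_{i=1}^jL_iw_{j-i}\]
that decreases rapidly as $x\to\infty$ and has Dirichlet datum $0$ at $x=0$. To construct it, pass to the variable $z=\sigma x$, in which $L_0=\mc B$. Remove the Borel sum of a formal solution at $0$, apply variation of constants, and subtract a multiple of $\kappa$. By induction, $w_j$ is smooth, supported over the support of $b$, and polynomial in $\log\la$. Its expansion at $x=0$ contains only the powers $x^{-\nu+i}$ with $i\geq j$ and $x^{\nu+i}$ with $i\geq0$, times powers of $\log x$.

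Let $\la^{\nu}c_j(y,\log\la)$ be the coefficient of $t^\nu(\log t)^0$ in $w_j(\la t,y)$. The expansion of $K_\nu$ gives $\la^{2\nu}c_0=b\,\gamma(\la\sigma)$, where
\begin{equation}\label{gam}
\gamma(z)=\gamma_\nu z^{2\nu}\quad(\nu\notin\nn_0),\qquad \gamma(z)=z^{2\nu}(\gamma_\nu\log z+\gamma'_\nu)\quad(\nu\in\nn_0),
\end{equation}
and $\gamma_\nu\neq0$ in all cases. We write $d\mu_t$ for the volume density of $h(t)$.

\begin{lem}\label{wkb}
Let $u$ be a tempered solution with data $f\in\mc F$ and $\psi$. Then
\[\la^m\int\psi\, be^{-i\la\xi\cdot y}d\mu_0\sim q(\la\xi)+\sum_{j\geq0}\la^{2\nu-j}\int\chi c_j\,d\mu_0 .\]
Here $q$ is a polynomial on $\rr^n$ that depends only on $b,\chi,h,\nu$, and $q=0$ unless $2\nu$ is a positive integer.
\end{lem}
\begin{proof}
Take $K\geq2\re\nu+2$ and a cutoff $\zeta(t)$ equal to $1$ near $0$. Set
\[w=\zeta\,\la^\nu e^{-i\la\xi\cdot y}\sum_{j\leq K}\la^{-j}w_j(\la t,y).\]
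For some $M$ we have $v=O(t^{-\re\nu-1/4})$ in $H^{-M}$. By construction, the $H^M$ norm of $Lw$ is $O(\la^{C-K}x^{\re\nu+1}(1+x)^{-N})$ for every $N$, with $C$ independent of $K$. The function
\[I(t)=\int(v\,t\pl_tw-w\,t\pl_tv)\,d\mu_t\]
satisfies $t\pl_tI=\int vLw\,d\mu_t$ and vanishes outside the support of $\zeta$. So $I(0+)$ exists and is $O(\la^{C'-K})$, with $C'$ independent of $K$.

On the other hand, $I(0+)$ is the constant term in the expansion of $I$. For fixed $\la$ we have $w=E^-d+E^+d'+O(t^{\re\nu+1/2})$, where
\[d=be^{-i\la\xi\cdot y},\qquad d'=e^{-i\la\xi\cdot y}\sum_{j\leq K}\la^{2\nu-j}c_j .\]
Using \eqref{weak} and pairing with respect to $d\mu_0$, we find
\[I(0+)=2\nu\big(\langle f,d'\rangle-\langle\psi,d\rangle+\langle f,Qd\rangle\big),\]
with $1$ in place of $2\nu$ if $\nu=0$. Here $Q$ is a differential operator, which comes from the products of the terms of $E^-f$ and $E^-d$. These products contribute to the constant term only if $2\nu$ is a positive integer. Finally, $e^{i\la\xi\cdot y}Qd$ is a polynomial in $\la\xi$, and the lemma follows from \eqref{test}.
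\end{proof}

The next lemma is the reason why no energy is exceptional.

\begin{lem}\label{bessel}
Let $\phi$ be the rapidly decreasing solution of $\mc B\phi=z^{n+2}\kappa$ with Dirichlet datum $0$. Let $z^\nu\mc P(\log z)$ be the part of order $z^\nu$ of its expansion at $0$. Then the polynomial $\mc P$ is nonzero. It is nonconstant if $2\nu-n\in\{2,4,\dots\}$.
\end{lem}
\begin{proof}
The equations for $\kappa$ and $\phi$ give
\begin{equation}\label{wr}
\kappa\,z\phi'-\phi\,z\kappa'=-\int_z^\infty x^{n+1}\kappa(x)^2dx .
\end{equation}
By \cite[6.576.4]{GR}, for $\re\mu>2\re\nu$,
\begin{equation}\label{mellin}
\int_0^\infty x^{\mu-1}K_\nu(x)^2dx=2^{\mu-3}\,\frac{\Gamma(\frac\mu2+\nu)\,\Gamma(\frac\mu2)^2\,\Gamma(\frac\mu2-\nu)}{\Gamma(\mu)} .
\end{equation}
The expansion of $\phi$ contains only the powers $z^{-\nu+n+2+2j}$ and $z^{\nu+2j}$, $j\geq0$, possibly with logarithms.

Suppose that $2\nu-n\notin\{2,4,\dots\}$. Then $\mc P$ is constant, and the constant term on the left of \eqref{wr} is $2\nu\mc P$, or $\mc P$ if $\nu=0$. The constant term on the right is a nonzero multiple of the meromorphic continuation of \eqref{mellin} to $\mu=n+2$. That value is finite and nonzero.

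Otherwise \eqref{mellin} has a pole at $\mu=n+2$, so the right side of \eqref{wr} has a logarithm at order $z^0$. The terms of order $z^0$ on the left are $2\nu\mc P+\mc P'$ plus a constant. Hence $\mc P$ is nonconstant.
\end{proof}

\subsection{Reconstruction near the boundary}
Assume the hypotheses of Theorem \ref{th2}.

\begin{lem}\label{collar2}
Let $p\in V$. After multiplying $u_2$ and the function $t$ on $X_2$ by constants, in a way that preserves the data $f,\psi_2$, we have $h_1=h_2$ and $u_1=u_2$ near $(0,p)$.
\end{lem}
\begin{proof}
Take a window at $p$ contained in $V$, and a connected neighbourhood $U'$ of $p$ on which $\chi>0$.

\emph{The boundary metric.} Apply Lemma \ref{wkb} to both manifolds, with amplitudes $b_i$ chosen so that $b_i\,d\mu_{0,i}=b\,dy$. Subtracting gives
\[\int\chi b\,\big(\gamma(\la\sigma_1)-\gamma(\la\sigma_2)\big)dy=q(\la\xi)+O(\la^{2\re\nu-1/2}),\]
where $q$ is a polynomial that vanishes unless $2\nu$ is a positive integer.

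If $\nu=0$, then \eqref{gam} gives $\int\chi b\log(\sigma_1/\sigma_2)dy=0$. If $\nu\ne0$, it gives $\int\chi b(\sigma_1^{2\nu}-\sigma_2^{2\nu})dy=0$. This is immediate when $2\nu$ is not an integer. When $\nu$ is a positive integer, take the coefficient of $\la^{2\nu}\log\la$. When $2\nu$ is odd, the coefficient of $\la^{2\nu}$ is even in $\xi$ on the left and odd on the right.

Since $b$ and $\xi$ are arbitrary, $\sigma_1/\sigma_2$ equals a constant $c>0$ on $U'\times(\rr^n\setminus0)$. We have $c=1$ unless $\nu$ is nonzero and purely imaginary, and in that case $c^{2\nu}=1$. Replacing $t$ by $t/c$ on $X_2$, and $u_2$ by $c^{\nu-n/2}u_2$, preserves $f$ and $\psi_2$. It gives $h_1(0)=h_2(0)$ on $U'$.

\emph{The tensor $\Lambda$ in \eqref{fg}.} Now take $b\in C_0^\infty(U')$. Since $\Lambda$ is trace free, the operators $L_j$ of the two metrics agree for $j<n$. For $j=n$ they differ by $x^{n+2}\Lambda(\xi^*,\xi^*)$, where $\xi^*$ is the vector dual to $\xi$. So the $w_j$ agree for $j<n$, and the two functions $w_n$ differ by $-b\Lambda(\xi^*,\xi^*)\sigma^{\nu-n-2}\phi(\sigma x)$. Lemma \ref{wkb} gives
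\[\la^{2\nu-n}\int\chi b\,\Lambda(\xi^*,\xi^*)\sigma^{2\nu-n-2}\,\mc P(\log\la\sigma)\,d\mu_0=q(\la\xi)+O(\la^{2\re\nu-n-1/2}),\]
with another polynomial $q$ of the same kind. Put
\[A(\xi)=\int\chi b\,\Lambda(\xi^*,\xi^*)\sigma^{2\nu-n-2}d\mu_0.\]

If $\mc P$ is nonconstant, the highest power of $\log\la$ gives $A=0$. Otherwise, by Lemma \ref{bessel}, $\mc P$ is a nonzero constant and $2\nu-n\notin\{2,4,\dots\}$. Then $A$ is a homogeneous polynomial of degree $2\nu-n$, which is zero if $2\nu-n\notin\nn_0$. As $A$ is even, it vanishes unless $2\nu=n$, and in that case it is constant.

In every case, since $b$ is arbitrary, $\Lambda(\xi^*,\xi^*)/\sigma^2$ is independent of $\xi$ at each point of $U'$. A trace free tensor with this property is zero.

Hence $h_1-h_2=O(t^\infty)$ over $U'$, and $h_1=h_2$ near $(0,p)$ by Proposition \ref{ucp}(ii). Lemma \ref{cauchy} then gives $u_1=u_2$ there.
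\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We need to know how a local isometry behaves at infinity.

\begin{lem}\label{ext}
Let $F$ be a local isometry from a piece $(0,\delta)\times U$ of the collar of $X_1$ into $X_2$. The set $U'$ of points $y$ for which $F(t,y)$ is unbounded as $t\to0$ is open and dense in $U$. Near each point of $U'$:

{\rm (i)} $F$ extends to $t=0$ as a $C^1$ local diffeomorphism, which is smooth if $h_2(t)$ is smooth. Its boundary value $\theta$ is smooth, satisfies $\theta^*h_2(0)=e^{2\omega_0}h_1(0)$ for a smooth function $\omega_0$, and determines $F$.

{\rm (ii)} If $u_1=u_2\circ F$, where the $u_i$ are tempered solutions with Dirichlet data $f_i$, then $f_1=e^{(n-s)\omega_0}\theta^*f_2$.
\end{lem}
\begin{proof}
Put $r=-\log t$ in each collar. Along a unit speed geodesic in $\{t\leq\eps\}$, with $\eps$ small, we have $\ddot r\geq\frac12(1-\dot r^2)$. Suppose that $t=t_0\leq\eps$ and $\dot r\geq0$ at time $0$. Then at time $\ell\geq0$ we have $\dot r\geq\tanh(\ell/2)$, and so $t\leq4t_0e^{-\ell}$. Moreover $y$ converges to a point within distance $Ct_0$ of its initial value. Call such a geodesic \emph{outgoing}. A geodesic ray is unbounded exactly when it has $t<\eps$ and $\dot r>0$ at some time. Hence $U'$ is open.

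To prove density, choose $R$ so that every point of $X_2$ is within distance $R$ of $\{t\leq\eps\}$. Let $p\in U$ and let $t_0$ be very small. Lifting a geodesic of length at most $R$, we find a point $z$ within distance $R$ of $(t_0,p)$ such that $F(z)\in\{t\leq\eps\}$. Two closed hemispheres always meet, so some unit vector at $z$ is outgoing in $X_1$ and has an outgoing image in $X_2$. Its geodesic stays in $(0,\delta)\times U$ and ends at a point $p'$ with $|p'-p|=O(t_0)$. This geodesic remains at bounded distance from the line $y=p'$, so $p'\in U'$.

(i) Write $F=(T,Y)$ with $T=te^\omega$. For fixed $y$ near a point of $U'$, this is an outgoing geodesic with arclength $r=-\log t$. Let $\eta$ be the momentum dual to $Y$, with norms taken in $h_2(T)$. Hamilton's equations are
\[\frac{d\omega}{dr}=1-\sqrt{1-T^2|\eta|^2},\qquad\frac{dY}{dr}=T^2h_2^{-1}\eta,\qquad\frac{d\eta}{dr}=-\frac{T^2}{2}\pl_Y|\eta|^2 .\]
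Since $T|\eta|\leq1$ and $\int T\,dr<\infty$, Gronwall's lemma shows that $\eta$ is bounded. It follows that $\omega$ is bounded as well. In the variable $t$ the system reads
\[\pl_t(\omega,Y,\eta)=t\,\Phi(t,\omega,Y,\eta),\]
where $\Phi$ and its derivatives in $(\omega,Y,\eta)$ are continuous up to $t=0$. If $h_2$ is smooth, so is $\Phi$. Therefore $(\omega,Y,\eta)=(\omega_0,\theta,\eta_0)+O(t^2)$, with smooth limits and with the same bound for all derivatives in $y$ and for one $t\pl_t$-derivative.

At $t=0$, the equation $F^*g_2=g_1$ gives $\theta^*h_2(0)=e^{2\omega_0}h_1(0)$ and $\theta^*\eta_0=d\omega_0$. So $\theta$ is a local diffeomorphism, and it determines the initial value of the system.

(ii) Choose $\vartheta\in C_0^\infty(0,\infty)$ with $\int\vartheta x^{n-s}\frac{dx}x=1$ and $\int\vartheta x^s\frac{dx}x=0$. If $s=n/2$, replace the first condition by $\int\vartheta x^{n/2}\log x\,\frac{dx}x=-1$. By \eqref{weak}, a tempered solution $u$ with Dirichlet datum $f$ satisfies
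\[\lim_{\eps\to0}\eps^{s-n}\iint u\;\vartheta(te^{-a(y)}/\eps)\,b(y)\,\frac{dy\,dt}{t}=\int e^{(n-s)a}f\,b\,dy\]
for every smooth real function $a$ and every test function $b$. The limit is unchanged if the test function is perturbed, in a region where $t$ is comparable to $\eps$, by a term whose $y$-derivatives are all $O(\eps)$. Apply this formula to $u_1$ with $a=0$. Then change variables to $(T,Y)$ and apply it to $u_2$ with $a=\omega_0\circ\theta^{-1}$. The two results give (ii).
\end{proof}

We can now finish the proof. Let $F_0$ be the local isometry given by Lemma \ref{collar2}. Both manifolds are complete and analytic, so $F_0$ and $F_0^{-1}$ can be continued along all paths. Every branch $F$ of $F_0$ satisfies $u_2\circ F=u_1$.

Consider a branch on $(0,\delta)\times U$, where $U\subset O$ is a coordinate ball. By Lemma \ref{ext}, on an open dense subset of $U$ it has a boundary value $\theta$ with $f=e^{(n-s)\omega_0}f\circ\theta$. Hence $\theta$ takes its values in $O$, and $\theta=\Id$ by Lemma \ref{asym}(ii). For two branches the two dense open sets intersect. So the branches agree on an open set by Lemma \ref{ext}(i), and therefore they coincide.

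As in Subsection \ref{glob}, $F_0$ extends to an isometry $J:X_1\to X_2$. For $J$ and $J^{-1}$, every boundary point belongs to the set $U'$ of Lemma \ref{ext}. That lemma gives the regularity at the boundary, and $J|_O=\Id$ by the preceding paragraph. \qed

\section{Non-uniqueness}

\subsection{Proof of Theorem \ref{th3}(i)}
We may assume that $f$ is not constant.

\emph{Step 1: a domain on whose boundary $\nabla u$ does not vanish.} By Sard's theorem, there are a value $c$ of $f$ and $\delta>0$ such that $[c-2\delta,c+2\delta]$ contains no critical value. Choose a closed cap $C\subset S^n$ on which $|f-c|<\delta$.

Use coordinates $(x,z)\in\rr^n\times\rr$, and put $D_\rho=\{|x|<\rho\}$. Let $\Omega$ be a smooth bounded convex domain whose part above $D_3$ is $D_3\times(0,\eps)$. Choose a diffeomorphism $\iota:S^n\to\pl\Omega$ that maps $S^n\setminus C$ onto $D_1\times\{0\}$, and such that $\iota^{-1}$ is independent of $\eps$ on $\bar D_2\times\{0\}$. Let $u$ be the harmonic extension of $f\circ\iota^{-1}$.

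Every critical point of $f$ corresponds to a point $(x_0,0)$ with $x_0\in D_1$. Suppose that the critical value $f_0$ satisfies $f_0>c+2\delta$. The function
\[f_0+M_0(|x-x_0|^2-nz^2)-\frac{\delta z}{2\eps}\]
is harmonic. It is at least $u$ on the boundary of the cylinder $\{|x-x_0|<1,\ 0<z<\eps\}$, provided that $M_0$ is large and $nM_0\eps^2\leq\delta/2$. Here $M_0$ is independent of $x_0$ and $\eps$. Since equality holds at $(x_0,0)$, we get $\pl_zu(x_0,0)<0$. The case $f_0<c-2\delta$ is symmetric. So for a small $\eps$, which we now fix, $\nabla u\neq0$ on $\pl\Omega$.

The upper face lies in $\iota(C)$, where $df\neq0$. We can therefore choose a smooth vector field $E$ along $\pl\Omega$ that is horizontal on $D_1\times\{\eps\}$ and satisfies $e:=E\cdot\nabla u>0$.

\emph{Step 2: many domains with the same response.} Take $M$ distinct points $x_j\in D_{1/2}$ and functions $b_j\in C_0^\infty(D_{1/2})$ with $b_j(x_l)=\delta_{jl}$. Let $\zeta(z)$ be a cutoff near $z=\eps$. For small $a\in\rr^M$ put
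\[\Psi_a(x,z)=\Big(x,\;z+\zeta(z)\sum_ja_jb_j(x)\Big).\]
Fix $r>n/2+3$. For small $w\in H^r(S^n)$, let $G(w,a)\in H^{r-1}(S^n)$ be the response to $f$ of the domain with parametrized boundary $\Psi_a\circ(\iota+wE)$. Pulling the Dirichlet problem back to $\Omega$ shows that the response depends smoothly on the parametrization and the datum, both taken in $H^r$.

Let $\mathbf n$ be the outward unit normal of $\Omega$. Under the displacement $wE$, the variation of $u$ is harmonic with boundary value $-ew$. The variation of $\mathbf n$ is $-(E\cdot\mathbf n)\nabla w$, up to a term of order zero in $w$. Therefore
\[\pl_wG(0,0)w=-\mc N(ew)-(E\cdot\mathbf n)\langle df,dw\rangle+c_0w\]
for a smooth function $c_0$. The principal symbol of this operator has real part $-e|\xi|$. So the operator is elliptic of index zero.

Let $\mc K$ be its kernel and $\pi$ the $L^2$ projection onto $\mc K$. Let $\mc C\subset C^\infty$ be a complement to its range, and $\Pi$ the projection onto the range along $\mc C$. The number $K=\dim\mc K=\dim\mc C$ does not depend on $M$. By the implicit function theorem, the equations
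\[\Pi\big(G(w,a)-G(0,0)\big)=0,\qquad\pi w=w'\]
define $w=w(w',a)$ for small $(w',a)\in\mc K\times\rr^M$. The map
\[(w',a)\mapsto G(w(w',a),a)-G(0,0)\in\mc C\]
is smooth. Near a point where its rank is maximal, it has a level set $\Sigma$ that is a manifold of dimension at least $M$. All the domains in $\Sigma$ have the same response to $f$. The projection of $\Sigma$ to $\rr^M$ contains a submanifold of dimension $M-K$.

\emph{Step 3: these domains are smooth.} We use Angenent's parameter trick \cite{An}. For $\varrho\in SO(n+1)$ near the identity, define $G_\varrho$ by replacing $\iota,E,f$ with $\iota\circ\varrho,E\circ\varrho,f\circ\varrho$. Then $G_\varrho$ depends smoothly on $\varrho$, and
\[G_\varrho(w\circ\varrho,a)=G(w,a)\circ\varrho.\]
For $w=w(w',a)$, the function $G(w,a)\in G(0,0)+\mc C$ is smooth. So both $\Pi G_\varrho(w\circ\varrho,a)$ and $\pi(w\circ\varrho)$ are smooth in $\varrho$. By the implicit function theorem, the continuous map $\varrho\mapsto w\circ\varrho\in H^r$ is smooth. Hence $w\in C^\infty$.

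\emph{Step 4: they are not all isometric.} An isometry between Euclidean domains is the restriction of a rigid motion. Let $d$ be the dimension of the group of rigid motions, and take $M>K+d$. Since $E$ is horizontal on $D_1\times\{\eps\}$, the boundary of the domain with parameters $(w',a)$ meets the vertical line over $x_j$ transversally at height $\eps+a_j$.

Fix one domain $\Omega_1$ in $\Sigma$. Consider the pairs $(R,a)$, with $R$ a rigid motion, such that $R(\pl\Omega_1)$ has this property for all $j$. They form a manifold of dimension $d$. Its projection to $\rr^M$ cannot contain a submanifold of dimension $M-K>d$. So some domain $\Omega_2$ in $\Sigma$ is not isometric to $\Omega_1$. \qed

\subsection{Proof of Theorem \ref{th3}(ii)}
Let $u$ be the harmonic extension of $f$. Choose a nonzero smooth vector field $Z$, compactly supported in $X$, with $Zu=0$. If $u$ is not constant, take $Z$ tangent to the level sets of $u$ in a ball where $du\neq0$. Since $n+1\geq3$, there is a unique metric $g'$ with
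\[\sqrt{\det g'}\,(g')^{-1}=\sqrt{\det g}\,(g^{-1}+Z\otimes Z).\]
Then $\Delta_{g'}u=0$, and $g'=g$ near the boundary, so $\mc Nf$ is unchanged. Taking determinants gives $(\det g'/\det g)^{(n-1)/2}=1+|Z|_g^2$. Hence $g'$ has larger volume than $g$, and the two metrics are not isometric. \qed

\begin{thebibliography}{CDLS}
\bibitem[AH]{AH} M. Anderson, M. Herzlich, \emph{Unique continuation results for Ricci curvature and applications}, J. Geom. Phys. 58 (2008).
\bibitem[An]{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem[Bi]{Bi} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. 15 (2008).
\bibitem[CLLT]{CLLT} C. C\^arstea, T. Liimatainen, Y.-H. Lin, W. Trad, \emph{The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential}, arXiv:2610.13592.
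\bibitem[CD]{CD} P. Chru\'sciel, E. Delay, \emph{Unique continuation and extensions of Killing vectors at boundaries for stationary vacuum space-times}, J. Geom. Phys. 61 (2011).
\bibitem[CDLS]{CDLS} P. Chru\'sciel, E. Delay, J. Lee, D. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005).
\bibitem[DK]{DK} D. DeTurck, J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem[EUW]{EUW} A. Enciso, G. Uhlmann, M. Wrochna, \emph{The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography}, preprint.
\bibitem[FG]{FG} C. Fefferman, C. R. Graham, \emph{The ambient metric}, Ann. of Math. Studies 178, Princeton, 2012.
\bibitem[GR]{GR} I. Gradshteyn, I. Ryzhik, \emph{Table of integrals, series, and products}, Academic Press.
\bibitem[GZ]{GZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003).
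\bibitem[GSB]{GSB} C. Guillarmou, A. S\'a Barreto, \emph{Inverse problems for Einstein manifolds}, Inverse Probl. Imaging 3 (2009); arXiv:0710.1136.
\bibitem[HLO]{HLO} T. Helin, M. Lassas, L. Oksanen, \emph{An inverse problem for the wave equation with one measurement and the pseudorandom source}, Anal. PDE 5 (2012).
\bibitem[Ho]{Ho} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.
\bibitem[JSB]{JSB} M. Joshi, A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000).
\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry I}, Interscience, 1963.
\bibitem[LLS]{LLS} M. Lassas, T. Liimatainen, M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. 377 (2020).
\bibitem[LTU]{LTU} M. Lassas, M. Taylor, G. Uhlmann, \emph{The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. 11 (2003).
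\bibitem[LaU]{LaU} M. Lassas, G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem[LeU]{LeU} J. Lee, G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989).
\bibitem[Mar]{Mar} L. Marazzi, \emph{Asymptotically hyperbolic manifolds with polyhomogeneous metric}, Differential Integral Equations 24 (2011).
\bibitem[Ma1]{Ma1} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).
\bibitem[Ma2]{Ma2} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991).
\bibitem[MT]{MT} S. Mu\~noz-Thon, \emph{On the interplay between inverse scattering for asymptotically hyperbolic manifolds and the Calder\'on problem for the conformal Laplacian}, arXiv:2507.16646.
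\bibitem[OAI]{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.
\bibitem[Ran]{Ran} \emph{Inverse problems with a single random measurement}, preprint, arXiv:2612.13517.
\bibitem[SB]{SB} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005).
\end{thebibliography}

\end{document}
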